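\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Random Reed--Solomon Codes Approach the Half-Singleton Bound\\
with Alphabet Size Polynomial in the Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a random Reed--Solomon code of length $n\ge 2^{\poly(1/\eps)}$ and dimension $k$
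corrects $(1-\eps)n-2k+1$ insertions and deletions with high probability, over every field of size
at least $\max\{n,Ck/\eps^3\}$, where $C$ is an absolute constant. Con, Guo, Li, and Zhang obtained
this conclusion for fields of size $n+2^{O(1/\eps^2)}k$, and Verma, Hollanti, and Tajeddine for size
$n+2^{O(1/\eps)}k$. At a fixed rate $R$, fields of size $O(n/R^2)$ suffice however small the constant
$\eps$ is. Over prime fields our two bounds improve to $\max\{n,Ck/\eps^2\}$ and $O(n/R)$, and we show
that these are optimal up to constant factors.

The proof reduces the problem to list recovery with subexponential output lists. In large
characteristic we use the recent hidden-derivative method. In small characteristic, where lists can
be superpolynomial, we give a dimension-growth argument based on the Frobenius map.
\end{abstract}

\section{Introduction}

An insertion or a deletion (an \emph{insdel} error) shifts all later symbols of a word, so the
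receiver no longer knows which coordinate it is reading. Codes for such errors go back to Levenshtein
\cite{Lev66}. A code of length $n$ corrects $n-\ell$ insdel errors exactly when no two distinct
codewords have a common subsequence of length $\ell$.

Linear codes pay a price in this model. By the \emph{half-Singleton bound} \cite{CGHL21}, a linear
code of dimension $k$ corrects at most $n-2k+1$ insdel errors. This paper asks how large the field has
to be for a typical Reed--Solomon code to come within $\eps n$ of this bound.

\begin{defn}[Random Reed--Solomon code]
Draw $\alpha_1,\dots,\alpha_n$ from $\Fq$ uniformly without replacement. The \emph{random $[n,k]_q$ RS
code} consists of the words $(f(\alpha_1),\dots,f(\alpha_n))$ with $f\in\Fq[X]$ and $\deg f<k$. Its
rate is $R=k/n$.
\end{defn}

\subsection{Previous works}

\paragraph{Reed--Solomon codes against insdel errors.}
Con, Shpilka, and Tamo \cite{CST23} showed that RS codes meet the half-Singleton bound over
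exponentially large fields. Con, Guo, Li, and Zhang reached fields of linear size by allowing a gap.

\begin{thm}[\cite{CGLZ25}]\label{thm:cglz}
There is an absolute constant $c_0$ with the following property. If $\eps\in(0,1)$, $k\le n$, and
$q\ge n+2^{c_0/\eps^2}k$, then the random $[n,k]_q$ RS code corrects $(1-\eps)n-2k+1$ insdel errors
with probability at least $1-2^{-n}$.
\end{thm}

The best bound we know of is due to Verma, Hollanti, and Tajeddine \cite{VHT26}, who weakened the
hypothesis to $q\ge n+2^{4/\eps}(k-1)$. Random orderings of the whole field ($q=n$) were studied by
Beelen et al.\ \cite{BCGMY25} and by Liu, Tang, and Zhou \cite{LTZ26}. The latter bound the longest
common subsequence of distinct codewords by $O(\sqrt{kq})$ when $k=o(q/\log^2q)$. Their union bound
over all pairs of codewords does not extend to constant rate.

\paragraph{List recovery.}
In list recovery each coordinate comes with a short list of symbols, and one counts the codewords that
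agree with many of the lists. Brakensiek, Chen, Putterman, Zhang, and Zheng \cite{BCPZZ26} introduced
\emph{hidden derivatives} and proved that RS codes over prime fields are list decodable up to capacity
on every evaluation set. Jeronimo \cite{Jer26} extended this to list recovery; see also \cite{HKS26}.
In small characteristic, polynomial bounds on the output are false \cite{GR06,AGG26}.

\subsection{Our results}

Our main result removes the exponential factor in front of $k$.

\begin{thm}[Informal, details in Theorem~\ref{thm:main}]\label{thm:informal}
There is an absolute constant $C$ such that, for every prime power
\[
q\ \ge\ \max\Big\{\,n,\ \ \frac{Ck}{(R+\eps)^3},\ \ 2^{\poly(1/\eps)}\Big\},
\]
the random $[n,k]_q$ RS code corrects $(1-\eps)n-2k+1$ insdel errors with probability
$1-2^{-\Omega(\eps n)}$. The exponent $3$ can be replaced by $2$ if $q$ is prime, or more generally if
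the characteristic is at least $2^{\sqrt{\log n}}$. It can be replaced by $2$ in every characteristic
if $R\le\eps/2$.
\end{thm}

The third term does not grow with $n$, so it is irrelevant for long codes. For these, $q=n+O(k/\eps^3)$
always suffices. At a fixed rate we need only $q\ge Cn/R^2$, or $q\ge Cn/R$ for primes, and the gap to
the half-Singleton bound is then $o(n)$. Earlier bounds required $q/n\to\infty$ to make the gap vanish.
For short codes, \cite{VHT26} remains stronger.

The exponent $2$ cannot be lowered.

\begin{thm}\label{thm:lower}
Suppose that $\Fq$ has an additive or multiplicative subgroup of order $\kappa<k$, and that
$16\le q/\kappa\le n\le q$. With probability $1-\exp(-\Omega(n\kappa/q))$, the random $[n,k]_q$ RS
code has two distinct codewords with a common subsequence of length at least
$\frac1{100}\,n\sqrt{\kappa/q}$.
\end{thm}

Fix $R$ and $\eps$, let $n\to\infty$, and suppose $\kappa\ge k/2$. Then the conclusion of
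Theorem~\ref{thm:informal} fails with high probability whenever $16k\le q\le10^{-5}k/(R+\eps)^2$. In
characteristic two, a subgroup with $k/2\le\kappa<k$ exists for every $2\le k\le q$. Prime examples
come from Dirichlet's theorem: take $q\equiv1\pmod N$, $\kappa=(q-1)/N$, and $k=\kappa+1$. Hence
$\max\{n,k/(R+\eps)^2\}$ is the right order of magnitude for a bound that holds for all primes.

Theorem~\ref{thm:main}(iii) also shows that a randomly ordered full-length RS code of any fixed rate
has longest common subsequence $O(\sqrt{kq})$. This carries the bound of \cite{LTZ26} to constant
rate, and by Theorem~\ref{thm:lower} it is tight in characteristic two.

\subsection{Proof overview}

A common subsequence of length $\ell\approx2k+\eps n$ is a system of equations
$f(\alpha_{I_i})=g(\alpha_{J_i})$ for $i=1,\dots,\ell$. The argument of \cite{VHT26} spends about $2k$
of them on determining $(f,g)$ and gains a factor of about $k/q$ from each of the other $\eps n$. To
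beat the $2^{\Theta(n)}$ choices of $(I,J)$, it needs $q/k=2^{\Omega(1/\eps)}$. We gain from a constant
fraction of \emph{all} the equations.

\paragraph{Few symbols.}
Suppose that $I$ and $J$ are disjoint and that the subsequence uses only $L$ different symbols. Reveal
$\alpha_{I_i}$ for half of the indices $i$, and $\alpha_{J_i}$ for the other half. Each of $f$ and $g$
is now confined to a list of size $L$ at slightly more than $k$ known points. We prove that this leaves
only $2^{o(n)}$ candidates. Once $f$ and $g$ are fixed, each of the $\ell$ remaining points has fewer
than $k$ possible values. The probability is thus about $(k/q)^\ell$, which beats $\binom n\ell^2$ as
soon as $q\gg k(n/\ell)^2$.

\paragraph{Many symbols.}
If many symbols occur, a random ordering is unlikely to line them up. This gain is cancelled by the
cost of describing the values of $f$ and $g$. But list recovery lets us describe each value only up to
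a bin of $L$ symbols, which leaves a net gain of $1/L$ per equation. Section~\ref{sec:few} combines the
two gains in one count. It also handles overlaps between $I$ and $J$. Equations with $I_i=J_i$ are the
reason for the exponent $3$.

\paragraph{List recovery in small characteristic.}
We enlarge each list to its $\F_p$-span, so that the candidates form a vector space. Repeatedly
multiplying this space by powers of $X$ produces a growing chain of subspaces inside a fixed space of
dimension $O(n)$. Every Frobenius twist of a candidate is again a polynomial of low degree, in a
twisted variable. Different twists force the chain to grow at $\Omega(\log_pn)$ different scales, so
the first space must be small.

\subsection{Future research directions}

\begin{enumerate}
\item \emph{The exponent in small characteristic.} We expect the exponent $2$ to be right for every
field, but have not proved it. For small characteristic and $R>\eps/2$ our bounds are $2$ and $3$. The
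gap would close if Theorem~\ref{thm:recovery} held with errors in all characteristics.
\item \emph{Short codes.} We have not optimized the term $2^{\poly(1/\eps)}$. Can it be replaced by
$2^{O(1/\eps)}$?
\item \emph{Favorable fields.} Theorem~\ref{thm:lower} needs a subgroup. Over primes without suitable
subgroups, do random full-length RS codes approach the half-Singleton bound?
\end{enumerate}

\section{Notation and Preliminaries}

We write $\log$ for the binary logarithm, $p$ for the characteristic of $\Fq$, and
$[n]=\{1,\dots,n\}$. We fix an ordering of $\Fq$ and use the convention $0^0=1$. The Hasse derivatives
of $f$ are defined by $f(X+Z)=\sum_jf^{(j)}(X)Z^j$.

We use two elementary estimates. First, $v!\ge(v/e)^v$, so for $v\le q$ the number of injections from a
$v$-set to $\Fq$ is $\binom qv v!\ge(q/e)^v$. Second, the number of sequences of length $h=\sum_jM_j$
in which the symbol $j$ occurs $M_j$ times is at most
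\begin{equation}\label{eq:type}
\prod_j(h/M_j)^{M_j}.
\end{equation}

\begin{defn}[Pattern]
A \emph{pattern} of length $\ell$ is a pair of strictly increasing sequences $I,J\in[n]^\ell$. We view
it as a directed graph whose edge $i\in[\ell]$ goes from $I_i$ to $J_i$. Its vertex set $\cV$ consists
of the entries of $I$ and $J$, and $v=|\cV|$. An edge is a \emph{loop} if $I_i=J_i$, and is
\emph{proper} otherwise. We write $\lambda$ for the number of loops and $E$ for the set of proper
edges. For $F\subseteq[\ell]$, let $I(F)=\{I_i:i\in F\}$ and $J(F)=\{J_i:i\in F\}$.
\end{defn}

Every vertex has in-degree and out-degree at most one. The map $I_i\mapsto J_i$ is increasing, so its
only cycles are loops. Hence the proper edges form vertex-disjoint directed paths that avoid the loops.
These paths are the chains of \cite{CGLZ25}.

\begin{defn}[Witness]
A \emph{witness} for a pattern and an injection $\alpha:\cV\to\Fq$ is a pair $(f,g)$ of distinct
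polynomials of degree less than $k$ with $f(\alpha_{I_i})=g(\alpha_{J_i})$ for all $i$. This common
element is the \emph{value} of edge $i$. The \emph{multiplicity} $m_z$ of $z\in\Fq$ is the number of
proper edges of value $z$.
\end{defn}

Two distinct codewords have a common subsequence of length $\ell$ if and only if some pattern of length
$\ell$ has a witness. If a pattern with $\ell\ge k$ has a witness, then $\lambda<k$, since $f-g\neq0$.
Also $f$ and $g$ are nonconstant: if one were constant, the other would take that value $k$ times and
would equal it.

Theorem~\ref{thm:cglz} will let us restrict attention to the following range.

\begin{assumption}\label{as:range}
The integer $n$ exceeds a sufficiently large absolute constant. With $\mu:=(\log n)^{1/10}$, we have
$n\le q\le2^\mu n$ and $5/\mu\le\eps<1$.
\end{assumption}

\section{Achieving Subexponential List Size}

This section proves the following bound. It places no condition on the evaluation set.

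\begin{thm}\label{thm:recovery}
Under Assumption~\ref{as:range}, let $k,t$ be positive integers with $k+n/\mu\le t\le n$. Let
$T\subseteq\Fq$, and for $x\in T$ let $S_x\subseteq\Fq$ have size at most $\mu$. Suppose that $|T|=t$
or that $p\ge2^{\sqrt{\log n}}$. Then at most $2^{n/\mu}$ polynomials $f\in\Fq[X]$ of degree less than
$k$ satisfy $f(x)\in S_x$ for at least $t$ points $x\in T$.
\end{thm}

\subsection{Small characteristic}

When $T=\Fq$ and every $U_x$ is $\F_p$, the next lemma expresses the classical fact that long BCH codes
are bad \cite{LW67}. We have not found the general statement in the literature.

\begin{lemma}\label{lem:frobenius}
Let $T\subseteq\Fq$ have size $t=k+r$, and let $r,s\ge1$. For $x\in T$, let $U_x\subseteq\Fq$ be an
$\F_p$-subspace of dimension at most $s$. Let $V$ be the space of polynomials $f$ of degree less than
$k$ with $f(x)\in U_x$ for all $x\in T$. Then
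\[
\dim_{\F_p}V\le st\Big(1+\frac r{4st}\Big)^{-\lfloor(\log_pr)/(s+1)\rfloor}.
\]
\end{lemma}

\begin{proof}
Choose a basis $(\sigma_{x,i})_i$ of each $U_x$. Let $\mathcal A$ be the $\Fq$-space of all arrays
$b=(b_{x,i})$, so that $\dim\mathcal A\le st$. Writing $f(x)=\sum_ib_{x,i}\sigma_{x,i}$ assigns to each
$f\in V$ an array $b(f)$ with entries in $\F_p$. This map is $\F_p$-linear and injective. Hence the
$\Fq$-span $W_0$ of the arrays $b(f)$ has dimension $\dim_{\F_p}V$. Define $(Mb)_{x,i}=x\,b_{x,i}$ and
\[
W_D=W_0+MW_0+\dots+M^DW_0\subseteq\mathcal A .
\]

Let $\tau$ be the inverse of the automorphism $a\mapsto a^p$ of $\Fq$. For $j\ge0$, define an
$\Fq$-linear map $u_j:\mathcal A\to\Fq^T$ by
\[
u_j(b)(x)=\sum_ib_{x,i}\,\tau^j(\sigma_{x,i}).
\]
These maps have two properties.
\begin{enumerate}[(a)]
\item Any $s$ consecutive maps $u_j$ have trivial common kernel. Indeed, if $a_1,\dots,a_{s'}$ are
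independent over $\F_p$, then the Moore matrix $(a_i^{p^h})_{0\le h<s',\,i\in[s']}$ is nonsingular
\cite[Lemma~3.51]{LN97}. Apply this at each $x$ to the elements $\tau^{j}(\sigma_{x,i})$, where $j$ is
the largest of the $s$ indices.
\item As a function of $y=\tau^j(x)$, each element of $u_j(W_D)$ is a polynomial of degree less than
$k+Dp^j$. Indeed, for $f=\sum_hf_hX^h\in V$ we have
$u_j(b(f))(x)=\tau^j(f(x))=\sum_h\tau^j(f_h)y^h$, and $u_j(Mb)=y^{p^j}u_j(b)$.
\end{enumerate}
The variable $y$ takes $t$ distinct values, so distinct polynomials in $y$ of degree less than $t$ give
distinct functions.

We claim that if $D\ge1$ and $Dp^{s+1}\le r$, then
\begin{equation}\label{eq:growth}
\dim W_{Dp^{s+1}}\ge\Big(1+\frac r{4st}\Big)\dim W_D .
\end{equation}
Let $j_0$ be the largest integer with $Dp^{j_0}\le r/2$. Then $j_0\ge s$. By (a), there is $j$ with
$j_0-s<j\le j_0$ such that $P:=u_j(W_D)$ has dimension at least $(\dim W_D)/s$. Put
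$h=\lfloor r/(2p^j)\rfloor\ge1$ and $\Delta=hp^j$. Then $r/4\le\Delta\le r/2$. The maximality of $j_0$
gives $h<Dp^s$, so $D+h\le Dp^{s+1}$.

By (b), the elements of $P$ have degree less than $k+r/2\le t-\Delta$, and $u_j(W_{D+h})$ contains
$P+y^\Delta P$. The degrees of the nonzero elements of $P$ form a set of size $\dim P$. A residue class
modulo $\Delta$ contains at most $t/\Delta$ of them, so they meet at least $(\Delta/t)\dim P$ classes.
In each such class, adding $\Delta$ to the largest degree gives a degree that occurs in $y^\Delta P$
but not in $P$. Since $W_D\subseteq W_{D+h}$, we obtain
\[
\dim W_{D+h}-\dim W_D\ \ge\ \dim u_j(W_{D+h})-\dim P\ \ge\ \frac\Delta t\dim P\ \ge\
\frac r{4st}\dim W_D .
\]
This proves \eqref{eq:growth}. Apply it with $D=p^{(s+1)i}$ for
$0\le i<\lfloor(\log_pr)/(s+1)\rfloor$. The lemma follows because $W_0\subseteq W_1$ and every $W_D$
has dimension at most $st$.
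\end{proof}

\subsection{Large characteristic}

The two lemmas here are variants of known ones. The first is the hidden-derivative interpolation of
\cite{BCPZZ26,Jer26}. The second follows Kopparty's method for solving differential equations
\cite{Kop15}. We include proofs because we need explicit parameters and characteristic far below $k$.

For $Q\in\Fq[X,Y_0,\dots,Y_d]$, write $Q[f]=Q(X,f,f^{(1)},\dots,f^{(d)})$. In the \emph{weighted
degree} of $Q$, the variable $X$ has weight $1$ and each $Y_j$ has weight $k$. If $\deg f<k$, then
$\deg Q[f]$ is at most this weighted degree.

\begin{lemma}\label{lem:interpolation}
Let $\gamma\in(0,1)$ and $k\le(1-\gamma)t$. Let $T\subseteq\Fq$ carry lists $S_x$ of size at most $L$,
and let $d\ge3$ be an integer with
\[
d^{\gamma/2}\ge1000\,(2+\ln d)\,\frac{|T|L}{\gamma t}.
\]
Then there is a nonzero $Q\in\Fq[X,Y_0,\dots,Y_d]$, of degree at most $d^3$ in each $Y_j$ and of
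weighted degree less than $d^4t$, with the following property. If $\deg f<k$ and $f(x)\in S_x$ for at
least $t$ points $x\in T$, then $Q[f]=0$.
\end{lemma}

\begin{proof}
Put $u=d^2$, $W=d^3$, $H=1+\sum_{j=1}^d1/j\le2+\ln d$, and $m=\lceil(1-\gamma/2)uH\rceil$. Then
$d\le m\le2uH\le d^4$. We look for $Q$ in the span of the monomials $X^aY_0^{c_0}\cdots Y_d^{c_d}$ with
\[
c_0<u,\qquad\sum_{j\ge1}jc_j\le W,\qquad a+k\sum_{j\ge0}c_j<mt .
\]
The simplex $\Sigma=\{\xi\in\mathbb R_{\ge0}^d:\sum_jj\xi_j\le W\}$ has volume $\omega=W^d/(d!)^2$. The
$j$-th coordinate of its centroid is $W/((d+1)j)\le u/j$. Rounding the points of $\Sigma$ down shows
that the number of monomials is at least
\begin{equation}\label{eq:unknowns}
u\int_\Sigma\Big(mt-ku-k\sum_j\xi_j\Big)d\xi\ \ge\ u\omega\,(mt-kuH)\ \ge\ \tfrac\gamma2\,tu^2H\omega .
\end{equation}

For each $x\in T$ and $z\in S_x$, substitute
\[
X=x+Z,\qquad Y_0=z-\sum_{j=1}^d(-Z)^jY_j+Z^{d+1}Y_*
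\]
into $Q$, where $Z$ and $Y_*$ are new variables. We require the result to be divisible by $Z^m$. Every
monomial $Z^iY_*^bY_1^{c_1}\cdots Y_d^{c_d}$ in the result has $(d+1)b\le i$ and $\sum_jjc_j\le W+i$.
Placing a unit cube at each lattice point shows that the number of vectors $(c_1,\dots,c_d)$ with
$\sum_jjc_j\le W+m$ is at most
\[
\frac{(W+m+d^2)^d}{(d!)^2}\le\omega\,e^{m/u+1}\le e^4\omega\,d^{1-\gamma/2}.
\]
There are $m$ values of $i<m$ and at most $2m/d$ values of $b$. So we impose at most
$8e^4|T|L\,u^2H^2\omega\,d^{-\gamma/2}$ homogeneous linear conditions in total. This is less than
\eqref{eq:unknowns}, because $16e^4<1000$. Hence a nonzero solution $Q$ exists.

Suppose $f(x)=z\in S_x$, and let $Z=X-x$. Then $z=f(X-Z)=\sum_{j\ge0}(-Z)^jf^{(j)}(X)$. So the
substitution is satisfied by $Y_j=f^{(j)}$ and some polynomial $Y_*$, and $(X-x)^m$ divides $Q[f]$.
Since $\deg Q[f]<mt$, having $t$ such points forces $Q[f]=0$.
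\end{proof}

\begin{lemma}\label{lem:solutions}
Let $Q\in\Fq[X,Y_0,\dots,Y_d]$ be nonzero, of degree at most $W$ in each $Y_j$ and of weighted degree
less than $\Delta$. If $p>\max\{d,W\}$, then $Q[f]=0$ has at most
$(d+1)W\,(q\Delta)^{1+(d+1)\lceil k/p\rceil}$ solutions of degree less than $k$.
\end{lemma}

\begin{proof}
Let $Q_0=Q$. Obtain $Q_{i+1}$ by differentiating $Q_i$ with respect to the variable $Y_j$ of largest
index that occurs in it. Since $W<p$, these polynomials are nonzero, and after at most $(d+1)W$ steps
we reach a polynomial in $X$ alone. So for every solution $f$ there is an $i$ with
$Q_i[f]=0\ne Q_{i+1}[f]$. Fix an extension $\mathbb K$ of $\Fq$ with $\Delta\le|\mathbb K|\le q\Delta$.
Then $Q_{i+1}[f](\beta)\neq0$ for some $\beta\in\mathbb K$.

Let $Y_j$ be the last variable of $Q_i$, and write $f(\beta+Z)=\sum_ha_hZ^h$. For $h>j$, the
coefficient of $Z^{h-j}$ in $Q_i[f](\beta+Z)$ equals
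\[
\binom hj\,Q_{i+1}[f](\beta)\,a_h+(\text{a polynomial in }a_0,\dots,a_{h-1}),
\]
and $Q_{i+1}[f](\beta)$ depends only on $a_0,\dots,a_j$. By Lucas' theorem, $\binom hj\neq0$ in $\F_p$
when $(h\bmod p)\ge j$. Thus $f$ is determined by $i$, by $\beta$, and by the coefficients $a_h$ with
$(h\bmod p)\le d$. There are at most $(d+1)\lceil k/p\rceil$ such indices $h<k$.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
Note that $\sqrt{\log n}=\mu^5$. First suppose $p\ge2^{\mu^5}$. Take $\gamma=1/\mu$, $L=\mu$, and
$d=2^{\lceil4\mu^2\rceil}$. Then $k\le(1-\gamma)t$ and $|T|L/(\gamma t)\le2^\mu\mu^3$, while
$d^{\gamma/2}\ge2^{2\mu}$. So Lemma~\ref{lem:interpolation} applies. We have $p>d^3$, and both $q$ and
$d^4t$ are at most $n^2$. By Lemma~\ref{lem:solutions}, the logarithm of the number of polynomials is
$O(d\,(n/p+1)\log n)$, which is at most $n/\mu$.

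Now suppose $p<2^{\mu^5}$, so that $|T|=t$. Apply Lemma~\ref{lem:frobenius} with $U_x$ the $\F_p$-span
of $S_x$, with $s=\lfloor\mu\rfloor$, and with $r=t-k\ge n/\mu$. We have $r/(4st)\ge1/(4\mu^2)$ and
$(\log_pr)/(s+1)=\Omega(\mu^4)$. Therefore
$\log|V|\le\mu^5\cdot\mu n\cdot\exp(-\Omega(\mu^2))\le n/\mu$.
\end{proof}

\section{Achieving Polynomial Dependence on the Gap}

For a fixed pattern, the restriction of $\alpha$ to $\cV$ is a uniformly random injection. We count the
injections that have a witness by describing them in stages. At each stage we bound the number of ways
to extend a partial description that comes from an actual injection and witness.

\subsection{Two lemmas on patterns}

The first lemma counts the orderings of a known set of points that line up $f$ with $g$. A related
count along paths appears in \cite{LTZ26}.

\begin{lemma}\label{lem:order}
Let $F\subseteq E$ and $\cV_F=I(F)\cup J(F)$, and put $w=|\cV_F|$. Fix polynomials $f,g$ and sets
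$U'\subseteq U\subseteq\Fq$ with $|U|=w$. Let $n_z=|\{x\in U':g(x)=z\}|$. The number of bijections
$\alpha:\cV_F\to U$ with $\alpha(J(F))=U'$ and $f(\alpha_{I_i})=g(\alpha_{J_i})$ for all $i\in F$ is at
most $w^{w-|F|}\prod_zn_z^{n_z}$.
\end{lemma}

\begin{proof}
The edges of $F$ form $w-|F|$ paths. Generate a random map by walking along each path. Send its first
vertex to a uniform point of $U$. Send the head of edge $i$ to a uniform point of
$\{x\in U':g(x)=f(\alpha_{I_i})\}$, and abort if this set is empty. Each bijection in the statement is
produced with probability exactly $w^{-(w-|F|)}\prod_{x\in U'}n_{g(x)}^{-1}$, and these probabilities
sum to at most one.
\end{proof}

The second lemma chooses the evaluation points that we will reveal.

\begin{lemma}\label{lem:anchor}
Suppose $\lambda\le|E|$, and let $t=\lfloor|E|/2\rfloor+\lfloor\lambda/2\rfloor$. There is a set
$A\subseteq\cV$ that meets every path of proper edges and satisfies
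\[
|A\cap I(E)|\ge t,\qquad|A\cap J([\ell])|\ge t,\qquad v-|A|\ge\min\{v/2,|E|\}.
\]
\end{lemma}

\begin{proof}
Form $A_0$ by taking every second vertex of each path. On a path with an even number of edges, take the
class that avoids both ends. On the other paths, alternate between the class containing the first
vertex and the class containing the last. Let $N$ be the set of the remaining vertices on the paths.
Then $|N|\ge(v-\lambda)/2$, and every proper edge joins $A_0$ to $N$. The numbers $|A_0\cap I(E)|$ and
$|A_0\cap J(E)|$ sum to $|E|$ and differ by at most one. So both are at least $\lfloor|E|/2\rfloor$,
and so is $|N\cap I(E)|=|A_0\cap J(E)|$.

Let $b$ be the number of vertices of $N$ that are interior to their paths. These lie in both $I(E)$ and
$J(E)$. Summing degrees over $N$ gives $|N|+b=|E|$. Put $h=\lfloor\lambda/2\rfloor$.

If $b\ge h$, add $h$ interior vertices of $N$ to $A_0$. Then $v-|A|=|N|+\lambda-h\ge v/2$.

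If $b<h$, add all $b$ of them, together with $h-b$ further vertices of $N\cap I(E)$ and $h-b$ loop
vertices. This is possible since $|N\cap I(E)|\ge\lfloor|E|/2\rfloor\ge h$. Then
$v-|A|=|N|+b+\lambda-2h\ge|E|$.

In both cases, the intersections with $I(E)$ and with $J([\ell])$ have each grown by $h$.
\end{proof}

\subsection{Witnesses with many rare values}

Call a proper edge \emph{rare} if its value has multiplicity at most $\sqrt n$.

\begin{lemma}\label{lem:rare}
Under Assumption~\ref{as:range}, fix a pattern of length $\ell\ge2k-1+\eps n$. The probability that it
has a witness with at least $\eps n/4$ rare edges is at most $2^{-3n}$.
\end{lemma}

\begin{proof}
Given such a witness, greedily choose a set $S$ of values of rare edges whose total multiplicity $h$
lies in $[\eps n/4,\eps n/2]$. At least $2k-\lambda$ proper edges have values outside $S$. Split these
edges into $E_f$ and $E_g$, with $|E_f|=k$ and $|E_g|\ge k-\lambda$. We describe $\alpha$ as follows.
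\begin{enumerate}
\item Give the set $\alpha(\cV)$, its subsets $\alpha(I(E_f))$, $\alpha(J(E_g))$ and $\alpha(J(E))$, and
the image of the loop vertices. There are at most $\binom qv16^v$ choices.
\item Give the multiplicities $(m_z)$ and the set $S$. There are at most
$\binom{q+n}n2^n\le(4eq/n)^n$ choices.
\item List the values of $f$ on $\alpha(I(E_f))$, and then those of $g$ on $\alpha(J(E_g))$, in the
fixed order of $\Fq$. Each $z\notin S$ occurs $m_z$ times, so by \eqref{eq:type} there are at most
$\prod_{z\notin S}(v/m_z)^{m_z}$ choices. This determines $f$. It then determines $g$, which agrees with
$f$ at the $\lambda$ loop points.
\item Give $\alpha$. There are at most $v^\lambda$ choices on the loops. By Lemma~\ref{lem:order} with
$F=E$, there are at most $v^{v-\lambda-|E|}\prod_zm_z^{m_z}$ choices on the other vertices.
\end{enumerate}
The bounds in the last two stages multiply to $v^v\prod_{z\in S}(m_z/v)^{m_z}\le v^v(\sqrt n/v)^h$.
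Since $v\ge\eps n$, we have $\sqrt n/v\le n^{-1/3}$. Dividing by $\binom qvv!$ bounds the probability by
\[
(16e)^v\,(4eq/n)^n\,n^{-\eps n/12}\ \le\ 2^{O(\mu n)-\eps n\mu^{10}/12}\ \le\ 2^{-3n}.\qedhere
\]
\end{proof}

\subsection{Witnesses with few values}\label{sec:few}

The next lemma is the main estimate. Its device of sorting into blocks of equal size is borrowed from
compressed sensing \cite{CRT06}.

\begin{lemma}\label{lem:few}
Under Assumption~\ref{as:range}, let $k/q\le\rho\le1$ with $\rho^{-3}+2\le\mu$. Fix a pattern of length
$\ell\ge2k+\eps n/2$. The probability that it has a witness whose proper edges take at most $\sqrt n$
distinct values is at most $(2^{14}\rho^{1/3})^v$. If the pattern has no loops, or if
$p\ge2^{\sqrt{\log n}}$, the probability is at most $(2^{14}\rho^{1/2})^v$.
\end{lemma}

\begin{proof}
We may assume $\lambda<k$, and hence $\lambda\le|E|$. Let
$t=\lfloor|E|/2\rfloor+\lfloor\lambda/2\rfloor$. Then $t\le|E|$, $2t\le\ell$, and
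$t\ge\ell/2-1\ge k+n/\mu$. Call $p$ \emph{large} if $p\ge2^{\sqrt{\log n}}$, and \emph{small} otherwise.

If $p$ is large, let $A$ consist of the first vertex of each path of proper edges. Then
$v-|A|=\ell\ge v/2$. If $p$ is small, take $A$ from Lemma~\ref{lem:anchor}. Since
$v\le2|E|+\lambda\le3|E|$, we then have $v-|A|\ge v/3$, and $v-|A|\ge v/2$ when $\lambda=0$. So it
suffices to bound the probability by $2^{14v}\rho^{v-|A|}$.

\medskip\noindent\textbf{Bins.}
Consider an injection $\alpha$ with a witness $(f,g)$ as in the statement. Sort the values of the
proper edges by decreasing multiplicity, breaking ties by the order of $\Fq$. Cut this list into
consecutive \emph{bins} $B_0,B_1,\dots$ of $L=\lceil\rho^{-3}\rceil$ values each; the last bin may be
smaller. Let $M_j=\sum_{z\in B_j}m_z$. Let $F$ be the set of proper edges whose value is not in $B_0$,
and put $h=|F|$ and $w=|\cV_F|$. Note that $h\le w\le2h$.

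For $j\ge1$ and $z\in B_j$ we have $m_z\le M_{j-1}/L$. Using $x\le e^x$, we get
\begin{equation}\label{eq:bins}
\prod_{j\ge1}\prod_{z\in B_j}\Big(\frac{m_z}{M_j}\Big)^{m_z}
\le L^{-h}\prod_{j\ge1}\Big(\frac{M_{j-1}}{M_j}\Big)^{M_j}\le\rho^{3h}e^v .
\end{equation}

Split $F$ into $F_f$ and $F_g$, with $|F_f|=\min\{h,t\}$, and let
\[
\cX=I(E\setminus F_g),\qquad\cY=J([\ell]\setminus F_f).
\]
We have $|\cX|\ge t$, because either $F_g=\emptyset$ or $|F_f|=t$. Also $|\cY|\ge\ell-t\ge t$.

If $p$ is large, let $A'=A\cup\cV_F$. If $p$ is small, then $|A\cap\cX|\ge t-|F_g|$ and
$|A\cap\cY|\ge t-|F_f|$. In that case form $A'$ by adding at most $h$ vertices to $A\cup\cV_F$, so that
$|A'\cap\cX|\ge t$ and $|A'\cap\cY|\ge t$. In both cases $|A'|\le|A|+3h$.

\medskip\noindent\textbf{The description.}
\begin{enumerate}
\item Give $F_f$, $F_g$ and $A'$. There are at most $6^v$ choices.
\item Give the multiplicities $(m_z)$, which determine the bins. There are at most
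$(q(n+1))^{\sqrt n}\le2^v$ choices.
\item Give $\alpha$ on $A'\setminus\cV_F$. Give the set $\alpha(\cV_F)$ and its subsets
$\alpha(I(F_f))$, $\alpha(J(F_g))$ and $\alpha(J(F))$. There are at most $8^vq^{|A'|}/w!$ choices.
\item If $p$ is small, give $t$-element sets $T_f\subseteq\alpha(A'\cap\cX)$ and
$T_g\subseteq\alpha(A'\cap\cY)$. They are subsets of the known set $\alpha(A')$, so there are at most
$4^v$ choices. If $p$ is large, put $T_f=T_g=\Fq$.
\item List the bin of $f(x)$ for $x\in\alpha(I(F_f))$, and then the bin of $g(x)$ for
$x\in\alpha(J(F_g))$, in the fixed order of $\Fq$. For $j\ge1$ the bin $B_j$ occurs $M_j$ times. By
\eqref{eq:type} there are at most $\prod_{j\ge1}(h/M_j)^{M_j}$ choices.
\item Give $f$ and then $g$. For $f$, let $S_x$ be the listed bin if $x\in\alpha(I(F_f))$, and $B_0$
otherwise. Then $f(x)\in S_x$ on $\alpha(\cX)$. For $g$, let $S'_x$ be the listed bin if
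$x\in\alpha(J(F_g))$, and $B_0\cup\{f(x)\}$ otherwise. Then $g(x)\in S'_x$ on $\alpha(\cY)$, including
the loop points. All these lists are known and have size at most $L+1\le\mu$.
Theorem~\ref{thm:recovery}, applied on $T_f$ and on $T_g$, leaves at most $2^{2n/\mu}\le2^v$ choices.
\item Give $\alpha$ on $\cV_F$. By Lemma~\ref{lem:order} there are at most
$w^{w-h}\prod_{z\notin B_0}m_z^{m_z}$ choices.
\item Give $\alpha$ on $\cV\setminus A'$. The image of a loop vertex is a root of $f-g$. Every path
meets $A'$, so we can reach its other vertices one edge at a time, in either direction. Each new image
is then a root of $f-z$ or of $g-z$ for a known $z$. All these polynomials are nonzero and have degree
less than $k\le\rho q$. So there are at most $(\rho q)^{v-|A'|}$ choices.
\end{enumerate}

\noindent\textbf{The count.}
Fix the data of stages 1 and 2. By \eqref{eq:bins} and $h\le w$, the bounds in stages 5 and 7 multiply
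to at most $w^w\rho^{3h}e^v$. Since $w^w/w!\le e^v$, the bounds in stages 3 to 8 multiply to at most
\[
(64e^2)^v\,q^v\,\rho^{v-|A'|+3h}\ \le\ (64e^2)^v\,q^v\,\rho^{v-|A|}.
\]
Now multiply by $12^v$ for stages 1 and 2, and divide by the number of injections, which is at least
$(q/e)^v$. The lemma follows because $768e^3<2^{14}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:informal}}

\begin{thm}[Detailed version of Theorem~\ref{thm:informal}]\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $\eps\in(0,1)$, and let $n,k,\ell$
be positive integers with $2k-1+\eps n\le\ell\le n$. Let $q\ge\max\{n,2^{(2/\eps)^C}\}$ be a power of
the prime $p$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $q\ge Ck(n/\ell)^3$;
\item $q\ge Ck(n/\ell)^2$ and $p\ge2^{\sqrt{\log n}}$;
\item $q\ge Ck(n/\ell)^2$ and $\ell\ge3k-1+\eps n$.
\end{enumerate}
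Then the random $[n,k]_q$ RS code corrects $n-\ell$ insdel errors with probability at least
$1-2^{1-\ell}$.
\end{thm}

Theorem~\ref{thm:informal} is the case $\ell=2k-1+\lceil\eps n\rceil$, for which $\ell/n\ge R+\eps$.
When $R\le\eps/2$, use (iii) with $\eps/2$ in place of $\eps$. For full-length codes of fixed rate, use
(iii) with $\eps=R$ and $\ell=\lceil\sqrt{Ckq}\,\rceil$; the claim is trivial if this exceeds $n$.

\begin{proof}
If $q\ge n+2^{c_0/\eps^2}k$, the conclusion follows from Theorem~\ref{thm:cglz}. So assume
$q\le2^{1+c_0/\eps^2}n$. For large $C$, the lower bound on $q$ then gives
$\log n\ge\frac12(2/\eps)^C$, and hence $\mu\ge\frac12(2/\eps)^{C/10}$.

Let $\theta=3$ in case (i) and $\theta=2$ otherwise, and put $\rho=C^{-1}(\ell/n)^\theta$. Then
$k/q\le\rho\le1$ and $\rho^{-3}\le C^3\eps^{-9}$. For large $C$, both Assumption~\ref{as:range} and the
condition $\rho^{-3}+2\le\mu$ hold.

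There are at most $4^n$ patterns. By Lemma~\ref{lem:rare}, outside an event of probability $2^{-n}$,
every witness for a pattern of length $\ell$ has fewer than $\eps n/4$ rare edges. Suppose such a
witness exists. Delete its rare edges, and in case (iii) also delete its at most $k-1$ loops. What
remains is a pattern of length at least $\max\{2k+\eps n/2,\ \ell/2\}$ with the same witness. Each
remaining proper edge has a value of multiplicity more than $\sqrt n$, so these edges take at most
$\sqrt n$ distinct values.

A pattern is determined by its vertex set and by whether each vertex lies in $I$, in $J$, or in both.
So for $v\ge\ell/2$ there are at most $\binom nv3^v\le(6en/\ell)^v$ patterns with $v$ vertices. Apply
Lemma~\ref{lem:few} to those of length at least $2k+\eps n/2$, and in case (iii) only to those without
loops. The probability that one of them has a witness as above is at most
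\[
\sum_{v\ge\ell/2}\Big(\frac{6en}\ell\cdot2^{14}\rho^{1/\theta}\Big)^v
\le\sum_{v\ge\ell/2}\big(6e\cdot2^{14}C^{-1/3}\big)^v
\le\sum_{v\ge\ell/2}16^{-v}\le2^{-\ell},
\]
again for large $C$. The total failure probability is at most $2^{-n}+2^{-\ell}\le2^{1-\ell}$.
\end{proof}

\section{A Lower Bound on the Alphabet Size}

A subgroup gives two codewords that resemble random strings over about $q/\kappa$ letters. Random
strings over $N$ letters have common subsequences of length $\Theta(n/\sqrt N)$ \cite{KLM05}. Our two
codewords are not independent, so we argue directly.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G$ be the subgroup and put $N=q/\kappa$. If $G$ is additive, let $f=\prod_{a\in G}(X-a)$. This is
an additive map of $\Fq$ with kernel $G$. Let $g=f+\beta$, where $\beta\ne0$ lies in its image. If $G$
is multiplicative, let $f=X^\kappa$ and $g=\beta f$, where $\beta\notin\{0,1\}$ is a $\kappa$-th power.
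In both cases $f$ and $g$ are distinct and have degree $\kappa<k$. For every $x\neq0$, the equation
$g(y)=f(x)$ has exactly $\kappa$ solutions, and $y=x$ is not one of them.

Let $b=\lfloor\sqrt N/2\rfloor$, so that $1/16\le b^2/N\le1/4$. Take $\lfloor n/(2b)\rfloor$ disjoint
blocks of $2b$ consecutive positions. There are at least $n/(2\sqrt N)$ of them. Call a block
\emph{good} if $f(\alpha_i)=g(\alpha_j)$ for some $i$ in its first half and some $j$ in its second half.

Each of these $b^2$ events has probability at least $1/N$. Any two of them hold together with
probability at most $(\kappa/(q-3))^2\le2/N^2$, since we can expose the points so that each equation
constrains a new point to at most $\kappa$ values. By the Bonferroni inequality, a block is good with
probability at least $b^2/N-b^4/N^2\ge3/64$.

Let $\Gamma$ be the number of good blocks. Then $\mathbb E\,\Gamma\ge n/(50\sqrt N)$. One match from
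each good block gives a common subsequence of length $\Gamma$. Extend $\alpha$ to a uniformly random
ordering of $\Fq$. A transposition changes $\Gamma$ by at most $2$, so the martingale that exposes
$\alpha_1,\dots,\alpha_n$ in turn has differences at most $2$. Azuma's inequality gives
\[
\Pr\Big[\Gamma<\frac n{100\sqrt N}\Big]\le\exp\Big(-\frac n{80000\,N}\Big).\qedhere
\]
\end{proof}

\end{document}
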